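\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\LD}{\mathcal{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\NS}{NS}
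\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\title{Deciding Zilber's trichotomy for differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that geometric triviality is decidable for minimal algebraic differential equations of any order greater than one, over any finitely generated differential field. When the equation is not trivial, the algorithm finds the abelian variety whose Manin kernel is non-orthogonal to it. Together with the recent solution of Poincar\'e's problem, this makes Zilber's trichotomy decidable for all minimal types over $\Q(t)^{\alg}$. The proof attaches a finite Galois cover to each Manin kernel non-orthogonal to the equation, and locates its branch divisor using invariant differential forms and the Hodge index theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

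Model theory breaks an algebraic differential equation into pieces governed by minimal types, and Zilber's trichotomy sorts these types into three classes. In $\mathrm{DCF}_0$, a minimal type is non-orthogonal to the constants, or non-orthogonal to the Manin kernel of a simple abelian variety, or geometrically trivial \cite{HS,Pillay,PZ}. The class tells us what algebraic relations to expect among solutions. In the first case they come from a superposition law, in the second from the group law of an abelian variety, and in the third every dependence already occurs between two solutions.

The trichotomy does not say how to find the class of a given equation. Non-orthogonality asserts that a correspondence exists, but it specifies neither the field of definition, nor the degree, nor, in the second case, the abelian variety. Eagles and Jimenez \cite{EJ} single out the appeal to arbitrary field extensions as a general obstacle to effectivity in the subject. They get around it for internality of certain logarithmic-differential pullbacks, by using Galois groups to turn the problem into one over the base field. Here we take up the same difficulty for the trichotomy itself.

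\begin{question}\label{qu: main}
Is there an algorithm that places a minimal differential equation in the trichotomy?
\end{question}

If the equation is not trivial, an exhaustive search will eventually find a witness. The problem is to know when to stop.

A minimal type of order greater than one is orthogonal to the constants, so for these types everything depends on recognizing Manin kernels. These do not occur for autonomous equations. For non-autonomous ones they have been excluded by arguments adapted to each family, such as those of Nagloo and Pillay \cite{NP} and Nagloo \cite{Nagloo} for Painlev\'e equations. In order one, Hrushovski and Itai \cite{HI} and Dupuy and Freitag \cite{DF} give criteria for triviality in terms of differential forms. Very recently, Huang, Liu and Zhang \cite{HLZ} showed that the existence of a rational first integral is decidable for foliations on surfaces, which also concerns order one. We are not aware of an earlier decision procedure in any higher order.

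We answer Question \ref{qu: main}. Throughout, $K$ is the algebraic closure of a finitely generated differential field, and is part of the input.

\begin{customthm}{A}\label{theo: A}
\leavevmode
\begin{enumerate}
\item There is an algorithm which, given a type $p\in S(K)$ of finite order $n\geq 2$, decides whether $p$ is both minimal and non-trivial. If it is, the algorithm returns a simple abelian variety whose Manin kernel is non-orthogonal to $p$. In particular, geometric triviality is decidable for minimal types of order at least two.
\item There is an algorithm which, given a minimal type of any order over $\Q(t)^{\alg}$, with $\delta=\frac{d}{dt}$, determines its class in the trichotomy.
\end{enumerate}
\end{customthm}

The preprint \cite{HLZ} is used only for the order one case of (2). Part (1) is a consequence of the next two theorems, neither of which assumes minimality.

\begin{customthm}{B}\label{theo: B}
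There is an algorithm which, given any type $p\in S(K)$ of finite order, either proves that $p$ is non-orthogonal to the constants, or lists up to isogeny all simple abelian varieties of dimension at least two that do not descend to the constants and whose Manin kernel is non-orthogonal to $p$.
\end{customthm}

\begin{customthm}{C}\label{theo: C}
There is an algorithm which, given any type $p\in S(K)$ of order two, decides whether $p$ is non-orthogonal to the Manin kernel of an elliptic curve with non-constant $j$-invariant, and if so finds such a curve.
\end{customthm}

An example shows where the difficulty lies. The abscissa of a generic point of the Manin kernel of the Legendre curve satisfies Picard's case of the sixth Painlev\'e equation. The phase space of that equation is a rational surface, so its Albanese variety is zero. The elliptic curve appears only on a double cover. In general, we show that a Manin kernel non-orthogonal to $p$ appears in the Albanese variety of a Galois cover of the phase space, defined over $K$ and of bounded degree. However, this cover may be branched along invariant hypersurfaces, and no general bound is known for the degrees of invariant hypersurfaces. Our main task is to find those along which the cover branches.

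We do this in two ways. If the abelian variety has dimension at least two, an estimate in the style of the Reid--Tai criterion \cite{Reid,Tai} forces an invariant tensor with bounded poles to vanish on these hypersurfaces. Such tensors can be found by linear algebra. For elliptic curves the estimate just fails. We then reconstruct the boundary of the universal vector extension from the equation, and use the de Rham class of an invariant area form to confine the branch curves to a negative definite lattice. This second argument is modeled on the description of Riccati curves on Painlev\'e surfaces by vanishing periods, as in Sakai \cite{Sakai}.

Our results have limits. We do not decide minimality of trivial types, and we do not detect Manin kernels of elliptic curves in non-minimal types of order greater than two. We also make no claim about complexity.

Section \ref{sec: prel} expresses membership in a coset of a Manin kernel as a linear condition on differential forms. Section \ref{sec: covers} constructs the Galois cover and reduces our problem to finding its branch divisor. Section \ref{sec: branch} finds that divisor, proving Theorems \ref{theo: B} and \ref{theo: C}. Section \ref{sec: tri} treats order one and concludes.

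\section{Preliminaries}\label{sec: prel}

\subsection{Types and stable spaces of tensors}

We work in a large saturated model $(\calU,\delta)$ of $\mathrm{DCF}_0$, with constants $\calC$. The countable field $K$ is presented so that its operations, its derivation, and the algebraic relations over $\Q$ of any finite tuple are computable.

We fix a type $p=\tp(a/K)$ such that $L=K\langle a\rangle$ has finite transcendence degree $n\geq 1$ over $K$, the \emph{order} of $p$. It is given by generators and relations for $L$ and the derivatives of the generators. Using resolution of singularities, we compute a smooth projective variety $X$ with $K(X)=L$, and we regard $a$ as its generic point. A \emph{first integral} is an element of $(L\cap\calC)\setminus K$. We freely use elimination theory, the computation of coherent cohomology, and effective quantifier elimination in $\mathrm{DCF}_0$.

The \emph{Manin kernel} $A^\sharp$ of an abelian variety $A$ is its smallest Zariski dense definable subgroup. Its formation commutes with products and surjective homomorphisms. We call $A$ \emph{traceless} if none of its simple factors is isogenous to an abelian variety over $\calC$.

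\begin{fact}[\cite{HS,Pillay,Marker,PZ}]\label{fact: tri}
If $A$ is simple and traceless, then $A^\sharp$ is strongly minimal, locally modular and orthogonal to $\calC$. Two such groups are non-orthogonal exactly when the abelian varieties are isogenous. A minimal type is non-trivial exactly when it is non-orthogonal to $\calC$ or to such a group.
\end{fact}

Non-orthogonal minimal types have the same order. If $p$ is non-orthogonal to $A^\sharp$, with $A$ simple and traceless, then $A$ has a model over $K$. Indeed, $p$ has finite weight, so the $K$-conjugates of $A$ lie in finitely many isogeny classes. The moduli point of $A$, with any polarization, therefore has countably many conjugates, and is $K$-rational.

\begin{fact}[\cite{HP}]\label{fact: HP}
Let $A$ be simple and traceless over $K$, and let $K_1\supset K$ be differentially closed. Every type over $K_1$ in a power of $A^\sharp$ is the generic type of a translate, by a $K_1$-point, of a connected $K$-definable subgroup.
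\end{fact}

For a differential extension $F$ of $K$, the Lie derivative on $\Omega_{F/K}$ is given by
\[\LD(f\,dg)=\delta f\,dg+f\,d(\delta g).\]
It extends to tensors by the Leibniz rule, and acts on vector fields as $[\delta,\cdot\,]$. A $K$-vector space of tensors is \emph{stable} if $\LD$ preserves it.

\begin{lemma}\label{lem: stable}
Let $W$ be a finite dimensional $K$-space of rational sections of a tensor bundle on $X$.
\begin{enumerate}
\item The largest stable subspace of $W$ is computable.
\item If $W$ is stable and a $K$-basis of $W$ is linearly dependent over $L$, then $p$ is non-orthogonal to $\calC$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), replace $W$ by the subspace $\{w\in W:\LD w\in W\}$ until the dimension stops decreasing.

For (2), take a differentially closed $K_1\supset K$ independent from $a$ over $K$. Then $W\otimes K_1$ has a basis $(w_i)$ killed by $\LD$. Take a shortest relation $w_1+\sum_{i>1} f_iw_i=0$ over $LK_1$, reordering if necessary. Applying $\LD$ shows that all the $f_i$ are constants, and they cannot all lie in $K_1$.
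\end{proof}

\subsection{Flat points of abelian varieties}\label{subsec: flat}

Let $A$ be an abelian variety of dimension $g$ over $K$. Write $V=H^0(A,\Omega^1)\subset H=H^1_{\dR}(A/K)$, and let $\nabla$ be the Gauss--Manin connection in the direction $\delta$. A polarization gives a symplectic form on $H$ for which $V$ is Lagrangian. The space $V$ is $\nabla$-stable only if $A$ descends to the constants. Put
\[M=M(A)=\operatorname{span}_K\{\nabla^j\alpha:\alpha\in V,\ j\geq0\}.\]
It is enough to take $j\leq\dim M-g$. If $A$ is non-zero and traceless, then $\dim M>g$.

\begin{fact}[\cite{Buium,Marker,BP}]\label{fact: univ}
The invariant $1$-forms of the universal vector extension $\widetilde A$ of $A$ are identified with $H$, and the kernel of $\widetilde A\to A$ with $V^\perp\subset H^*$. The group $\widetilde A$ has a unique $D$-group structure, whose Lie derivative on $H$ is $\nabla$. The associated logarithmic derivative $\ell:\widetilde A(F)\to H^*\otimes F$ is a homomorphism, and is surjective when $F$ is differentially closed. Its kernel in $\calU$ projects onto $A^\sharp$. On $V^\perp$ it is the dual connection:
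\begin{equation}\label{eq: vector}
\langle\eta,\ell y\rangle=\delta\langle\eta,y\rangle-\langle\nabla\eta,y\rangle .
\end{equation}
\end{fact}

By definition, $\ell x$ is the difference between the derivation of $F$ and that of $\widetilde A$, which is a tangent vector at $x$, translated to the origin. Invariant forms are closed, so Cartan's formula gives
\begin{equation}\label{eq: cartan}
\LD(x^*\eta)=x^*(\nabla\eta)+d\langle\eta,\ell x\rangle .
\end{equation}

We will use the quotient $G=\widetilde A/M^\perp$, whose space of invariant forms is $M$. By \eqref{eq: vector}, $\ell$ induces a map $G(F)\to M^*\otimes F$, still denoted $\ell$, satisfying the same two formulas. Its kernel $G^\delta$ is Zariski dense in $G$. It projects onto $A^\sharp$, because $\ell$ maps $M^\perp(\calU)$ onto itself. This projection is injective: if $y\in G^\delta$ lies over $0$, then $y$ kills $V$, hence all of $M$ by \eqref{eq: vector}. So the generic type of $A^\sharp$ has order $\dim M$.

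\begin{definition}
Let $F$ be a differential extension of $K$. A point $b\in A(F)$ is \emph{flat} if the map $\alpha\mapsto b^*\alpha$ on $V$ extends to a $K$-linear map $\varphi:M\to\Omega_{F/K}$ with $\varphi\nabla=\LD\varphi$.
\end{definition}

The extension is unique. If $(\alpha_i)$ is a basis of $V$, flatness says that every $K$-linear relation among the $\nabla^j\alpha_i$ with $j\leq g+1$ also holds among the $\LD^jb^*\alpha_i$. The next lemma is a version of Manin's construction of homomorphisms from Picard--Fuchs relations \cite{Manin}.

\begin{lemma}\label{lem: flat}
Let $F\subset\calU$ be finitely generated over $K$ and $b\in A(F)$. The following are equivalent:
\begin{enumerate}
\item $b$ is flat,
\item $b$ has a lift $x\in G(F)$ with $\ell x\in M^*$,
\item $b-c\in A^\sharp$ for some $c\in A(K_1)$, where $K_1\supset K$ is a differentially closed field independent from $F$ over $K$.
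\end{enumerate}
For $x$ as in (2), we have $\varphi=x^*$.
\end{lemma}

\begin{proof}
$(1)\Rightarrow(2)$. Take any lift $x\in G(F)$. By \eqref{eq: cartan} and induction on $j$, the form $\varphi(\eta)-x^*\eta$ is exact for $\eta=\nabla^j\alpha$, hence for all $\eta\in M$. Write it as $d\langle\eta,y\rangle$, where $y:M\to F$ is $K$-linear and zero on $V$. Then $y$ is a point of $\ker(G\to A)$, and after replacing $x$ by $x+y$ we have $\varphi=x^*$. Now \eqref{eq: cartan} gives $d\langle\eta,\ell x\rangle=0$, so $\langle\eta,\ell x\rangle\in K$.

$(2)\Rightarrow(3)$. Let $c$ be the image of a point $x_1\in G(K_1)$ with $\ell x_1=\ell x$.

$(3)\Rightarrow(1)$. Add a lift of $c$ in $G(K_1)$ to the lift of $b-c$ in $G^\delta$. This gives a lift $x\in G(FK_1)$ of $b$ with $\ell x\in M^*\otimes K_1$. By \eqref{eq: cartan} over $K_1$, the required relations hold in $\Omega_{FK_1/K_1}$, which contains $\Omega_{F/K}$.

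The last statement follows from \eqref{eq: cartan}.
\end{proof}

Flat points form a group containing $A(K)$. They are preserved by homomorphisms of abelian varieties and by differential automorphisms over $K$.

\section{Galois covers}\label{sec: covers}

\subsection{The cover attached to a Manin kernel}

Our first step removes the auxiliary parameters from non-orthogonality.

\begin{proposition}\label{prop: cover}
Let $A_0$ be simple and traceless over $K$, with $A_0^\sharp$ non-orthogonal to $p$. There are an abelian variety $A$ over $K$ isogenous to a positive power of $A_0$, a finite Galois extension $L'/L$ with group $\Gamma$, a flat point $b\in A(L')$, and an injective anti-homomorphism $\rho:\Gamma\to\Aut(A)$ such that:
\begin{enumerate}
\item $\gamma(b)-\rho(\gamma)b\in A(K)$ for all $\gamma\in\Gamma$,
\item the lift $x$ of Lemma \ref{lem: flat} is Zariski generic in $G$ over $K$.
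\end{enumerate}
In particular $\dim A<\dim M(A)\leq n$ and $|\Gamma|\leq 3^{4n^2}$.
\end{proposition}

\begin{proof}
We first find a point without extra parameters.

\begin{claim}
There is a flat point $b_0\in A_0(L^{\alg})\setminus A_0(K)$.
\end{claim}

\begin{proof}[Proof of claim]
Choose an uncountable saturated $K_1\supset K$, independent from $a$ over $K$, such that $\Sigma=A_0^\sharp\cap\acl(K_1a)$ contains a point $b_1\notin A_0(K_1)$. Let $\bar s$ be a maximal tuple from $\Sigma$ of independent generics over $K_1$. It is finite. For $s\in\Sigma$, Fact \ref{fact: HP} associates to $\tp(\bar s,s/K_1)$ a $K$-definable group whose projection to the coordinates of $\bar s$ has finite kernel. If $s$ and $s'$ give the same group, then $s-s'$ lies in a finite $K_1$-definable set. So $\Sigma$ is countable modulo $A_0(K_1)$.

Let $T\subset X\times A_0$ be the Zariski locus of $(a,b_1)$ over $K_1$. Every differential automorphism of $K_1$ over $K$ extends to $\acl(K_1a)$ fixing $a$, and the extension preserves $\Sigma$. Hence the conjugates of $T$ form countably many classes under translation by $A_0(K_1)$.

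Pick $z\in X(K)$ over which $T$ has a finite fiber, and $c\in A_0(K_1)$ such that $T_0=T-c$ contains $(z,0)$. Each of the translation classes has only finitely many members through $(z,0)$. So $T_0$ has countably many conjugates, and is defined over $K$. It follows that $b_0=b_1-c$ is algebraic over $L$. It is flat by Lemma \ref{lem: flat}.
\end{proof}

Let $L_1$ be the Galois closure of $L(b_0)/L$, with group $\Gamma_1$, and consider the flat point $\mathbf b=(\gamma b_0)_\gamma$ of $A_0^{\Gamma_1}$. By Lemma \ref{lem: flat} and Fact \ref{fact: HP}, over some independent differentially closed field it is generic in a translate of a non-zero connected definable subgroup $N$ of $(A_0^\sharp)^{\Gamma_1}$. Let $A$ be the Zariski closure of $N$. Then $N\supset A^\sharp$. Conversely, some homomorphism $A_0^{\Gamma_1}\to A$ restricts on $A$ to multiplication by an integer $k>0$, so $N=kN\subset A^\sharp$. Thus $\tp(\mathbf b/K)$ has order $\dim M(A)$, and the Zariski locus of $\mathbf b$ over $K$ is a coset $\mathbf c+A$, where we may take $\mathbf c$ to be $K$-rational.

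Each $\gamma\in\Gamma_1$ acts on $\mathbf b$ by a permutation of coordinates. This permutation preserves $\mathbf c+A$, so it induces an automorphism $\rho(\gamma)$ of $A$. The point $b'=\mathbf b-\mathbf c$ satisfies (1). On $\ker\rho$, the map $\gamma\mapsto\gamma(b')-b'$ is a homomorphism to $A(K)$, so $b=|\Gamma_1|b'$ is fixed by $\ker\rho$. Let $L'$ be the fixed field of $\ker\rho$.

The type of $b$ still has order $\dim M(A)=\dim G$. Since $\ell x$ is $K$-rational, $K(x)$ is a differential field, and it contains $b$. This proves (2). Finally, a finite subgroup of $\Aut(A)$ acts faithfully on $A[3]$, which bounds $|\Gamma|$.
\end{proof}

\subsection{Covers with a given branch divisor}

\begin{proposition}\label{prop: list}
Given $p$ and a divisor $Z$ on $X$, one can compute a finite list of simple traceless abelian varieties with the following properties.
\begin{enumerate}
\item The Manin kernel of each member is non-orthogonal to $p$.
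\item If the extension $L'$ attached to $A_0$ by Proposition \ref{prop: cover} is unramified at all prime divisors of $X$ outside $Z$, then $A_0$ is isogenous to a member.
\end{enumerate}
\end{proposition}

\begin{proof}
We first list the connected \'etale covers of $X\setminus Z$ of degree at most $3^{4n^2}$. Embed a finitely generated field of definition in $\mathbb C$ and triangulate the pair $(X,Z)$, as is done for $X$ in \cite[Section 7]{PTvL}. This gives a presentation of the fundamental group of the complement, and hence the number of such covers. Enumerate finite extensions of $L$ until all have been found. By purity of the branch locus, the extension in (2) is among them.

For each cover, take a smooth projective model $X'$. Search for an abelian variety $J$ and a morphism $j:X'\to J$ inducing an isomorphism on regular $1$-forms. The Albanese map shows that the search ends, and the induced map $\mathrm{Alb}(X')\to J$ is then an isogeny.

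Poonen, Testa and van Luijk \cite{PTvL} compute the geometric N\'eron--Severi group of any smooth projective variety, over a finitely generated field of characteristic zero, that satisfies the Tate conjecture for divisors. Abelian varieties do, by Faltings \cite{Faltings}. So we know
\[\rk\End(J)=\rk\NS(J\times J)-2\rk\NS(J),\]
and a search produces a basis of a finite index subgroup $R$ of $\End(J)$.

Regard $j$ as a point of $J(K(X'))$. Flatness of $\psi(j)$ is a finite system of conditions
\[\sum_{i,k}c_{ik}\,\LD^k(j^*\psi^*\alpha_i)=0,\]
whose coefficients are computed from the Gauss--Manin connection of $J$. These conditions are additive in $\psi$. We can thus find generators $\psi_1,\dots,\psi_r$ of the group of $\psi\in R$ such that $\psi(j)$ is flat.

Now decompose each $\psi_i(J)$ into simple factors up to isogeny. This is effective: an abelian variety is simple exactly when its endomorphism algebra is a division algebra, which is decidable \cite{Ronyai}, and otherwise a search finds a decomposition. Put in the list those factors for which $V$ is not $\nabla$-stable, that is, the traceless ones.

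Let $A_1$ be a simple factor of $\psi_i(J)$. Some homomorphism $h:J\to A_1$ is non-zero on $\psi_i(J)$, and then $h\psi_i(j)$ is a flat point outside $A_1(K)$. By Lemma \ref{lem: flat}(3), $p$ is non-orthogonal to $A_1^\sharp$. This gives (1).

In the situation of (2), $A_0(L')$ contains a flat point outside $A_0(K)$. Up to an element of $A_0(K)$, a positive multiple of it equals $h(j)$, for a non-zero $h:J\to A_0$. Choose a non-zero $h':A_0\to J$ with $h'h\in R$. Then $h'h(j)$ is flat, so $h'(A_0)\subset\sum_i\psi_i(J)$. This gives (2).
\end{proof}

A similar use of Albanese maps and endomorphisms appears in \cite[Section 5.2]{HLZ}, to test whether a $1$-form comes from an elliptic curve.

\section{Locating the branch divisor}\label{sec: branch}

\subsection{Preliminaries on valuations}

Let $v$ be a divisorial valuation of $L/K$, with value group $\Z$. We also write $v$ for an extension to a finite extension $F$ of $L$, with values in $\Q$. Choose a uniformizer $w_1=u\in L$, and units $w_2,\dots,w_n\in L$ whose residues are algebraically independent over $K$. Let $\partial_i=w_i\,\partial/\partial w_i$, and let $\delta_0$ be the extension of $\delta|_K$ to $F$ that kills every $w_i$.

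The field $F$ embeds in a field $\kappa((u^{1/k}))$, with $\kappa$ finite over $K(w_2,\dots,w_n)$, on which these derivations act term by term. So none of them decreases valuations, and
\begin{equation}\label{eq: euler}
v\bigl(\partial_1f-v(f)f\bigr)>v(f)\qquad\text{for all }f\in F^*.
\end{equation}

For a differential form $\eta$ over $F$, let $v(\eta)$ be the least valuation of its coefficients in the \emph{logarithmic} basis formed from the $dw_i/w_i$. The lattice spanned by the $dw_i/w_i$ is also spanned by all the $df/f$, so this does not depend on our choices. We have $v(df)\geq v(f)$, with equality if $v(f)\neq0$. Write
\[\delta=\delta_0+\xi,\qquad \xi=\sum_i\frac{\delta w_i}{w_i}\,\partial_i,\]
and put
\[v(\xi)=\min_i v(\delta w_i/w_i),\qquad e(v)=\max(0,-v(\xi)).\]
Then $e(v)$ is the least $e\geq 0$ such that $v(\delta f)\geq v(f)-e$ for all $f$. For $1$-forms,
\begin{equation}\label{eq: loss}
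v(\LD\eta)\geq v(\eta)-e(v).
\end{equation}

We identify prime divisors with their valuations. A prime divisor $E$ of $X$ is \emph{polar} if $\delta$ does not preserve its local ring. There are finitely many polar divisors, and they are computable. If $E$ is not polar, then either $e(E)=0$, or $e(E)=1$ and $\delta u$ is a unit. We set
\[P=\sum_{E\text{ polar}}\bigl(n^2e(E)+1\bigr)E .\]

\subsection{Abelian varieties of dimension at least two}

Take the data of Proposition \ref{prop: cover}, and put $d=\dim M$ and $m=|\Gamma|$. For a basis $\eta_1,\dots,\eta_d$ of $M$, let
\[\omega=\varphi(\eta_1)\wedge\dots\wedge\varphi(\eta_d).\]
This form is non-zero, as $x$ is generic in $G$. Changing the basis multiplies it by an element of $K^*$.

\begin{proposition}\label{prop: tensor}
The tensor $\omega^{\otimes m}$ spans a stable line in
\[H^0\bigl(X,(\Omega^d_X)^{\otimes m}(mP)\bigr).\]
If $\dim A_0\geq2$, it vanishes along every non-polar prime divisor at which $L'/L$ ramifies.
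\end{proposition}

\begin{proof}
For $\gamma\in\Gamma$ we have $\gamma\varphi=\varphi\rho(\gamma)^*$ on $V$, by Proposition \ref{prop: cover}(1), and therefore on $M$. So $\Gamma$ acts on $\omega$ by a character, and $\omega^{\otimes m}$ is defined over $L$. Its line is stable because $\varphi(M)$ is.

Let $E$ be a prime divisor of $X$, and extend its valuation $v$ to $L'$. Passing from the logarithmic basis to the basis formed from the $dw_i$ costs at most one factor of $u$. The order of $\omega^{\otimes m}$ along $E$, as a rational section of $(\Omega_X^d)^{\otimes m}$, is thus at least
\begin{equation}\label{eq: order}
m\bigl(v(\omega)-1\bigr).
\end{equation}
Since $A$ is proper, $b\in A(\calO_v)$, so $v(b^*\alpha)\geq0$ for $\alpha\in V$. The space $M$ has a basis of elements $\nabla^j\alpha$ with $j\leq n$, so \eqref{eq: loss} gives $v(\omega)\geq-n^2e(v)$. This is the required bound when $E$ is polar. If $E$ is non-polar and unramified, then $\delta$ preserves $\calO_v$, so $\LD$ preserves regular forms and $\omega$ is regular along $E$.

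Suppose from now on that $E$ is non-polar and ramified. Let $\gamma$ generate the inertia group, of order $k>1$. There is a primitive $k$-th root of unity $\zeta$ such that $\gamma(f)/f$ has residue $\zeta^{kv(f)}$ for all non-zero $f\in L'$. The forms $dw_i/w_i$ are fixed by $\gamma$, so for a non-zero form $\eta$,
\begin{equation}\label{eq: weight}
\gamma\eta=\zeta^r\eta\quad\Longrightarrow\quad v(\eta)\in\frac rk+\Z .
\end{equation}

\begin{claim}
$e(v)=0$.
\end{claim}

\begin{proof}[Proof of claim]
Otherwise $h=\delta u/u$ has valuation $-1$, while $v(\delta w_i/w_i)\geq0$ for $i>1$. As $\rho(\gamma)\neq1$, it has an eigenvector $\alpha\in V$ with eigenvalue different from $1$. The form $\eta=b^*\alpha=\sum f_i\,dw_i/w_i$ is closed and non-zero, and each non-zero $f_i$ has non-integral valuation. Closedness gives $\partial_1f_i=\partial_if_1$, so $v(f_i)\geq v(f_1)$ by \eqref{eq: euler}. Hence $\lambda=v(\eta)$ equals $v(f_1)$.

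The coefficient of $du/u$ in $\LD\eta$ is
\[\delta f_1+\sum_if_i\,\partial_1(\delta w_i/w_i).\]
By \eqref{eq: euler}, this is $(\lambda-1)hf_1$ plus terms of larger valuation. So $v(\LD\eta)=\lambda-1$. The form $\LD\eta$ is again closed, with the same eigenvalue, and we can repeat the argument. But $v$ is bounded below on the finite dimensional $K$-space $\varphi(M)$, a contradiction.
\end{proof}

By the claim and \eqref{eq: loss}, $v$ is non-negative on $\varphi(M)$. Take the $\eta_i$ to be eigenvectors of $\rho(\gamma)^*$, with eigenvalues $\zeta^{r_i}$ and $0\leq r_i<k$. Then \eqref{eq: weight} gives
\[v(\omega)\geq\sum_i \frac{r_i}{k}.\]

To estimate this sum, let $A'$ be the quotient of $A$ by the identity component of $\ker(\rho(\gamma)-1)$. It is isogenous to a positive power of $A_0$. The space $H'=H^1_{\dR}(A')$ is the sum of the eigenspaces of $H$ with eigenvalue different from $1$, and it contains the invariant subspace $M'=M(A')$ of $M$. Write $\dim M'=\dim A'+q$. Here $q\geq1$, because $A'$ is traceless.

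Choose a $\rho(\gamma)$-invariant polarization of $A'$, and let $N$ be the symplectic orthogonal of $M'$ in $H'$. Since $M'$ contains a Lagrangian subspace, $N\subset M'$. We have $\dim N=\dim A'-q$, and $M'/N$ is symplectic of dimension $2q$. The eigenvalues on $M'/N$ come in $q$ pairs $\zeta^r,\zeta^{k-r}$ with $0<r<k$, which contribute $q$ to the sum. Each eigenvalue on $N$ contributes a positive amount.

Thus $v(\omega)\geq1$ in all cases. If $\dim A_0\geq2$, then $q\geq2$ or $N\neq0$, so $v(\omega)>1$. We conclude by \eqref{eq: order}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo: B}]
For $1\leq d\leq n$ and $1\leq m\leq3^{4n^2}$, compute the largest stable subspace $W_{d,m}$ of $H^0(X,(\Omega_X^d)^{\otimes m}(mP))$. If one of these spaces has a basis that is dependent over $L$, then $p$ is non-orthogonal to $\calC$ by Lemma \ref{lem: stable}, and we stop.

Otherwise, the points at which some non-zero element of $W_{d,m}$ vanishes form a proper closed subset of $X$, defined by minors. Let $Z$ consist of the polar divisors and the divisorial components of all these subsets. By Proposition \ref{prop: tensor}, the cover attached to any $A_0$ of dimension at least two is unramified outside $Z$. Apply Proposition \ref{prop: list} and discard the elliptic curves.
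\end{proof}

\subsection{Elliptic curves}

In this subsection $n=2$. Until the proof of Theorem \ref{theo: C}, we assume that $p$ is non-orthogonal to the Manin kernel of a simple traceless abelian variety, and use the data of Proposition \ref{prop: cover}.

Since $\dim A<\dim M\leq2$, the variety $A$ is an elliptic curve and $G=\widetilde A$. Also $\rho(\Gamma)\subset\{\pm1\}$, as the $j$-invariant is not constant. The field $L'$ is finite over $K(x)$, so $p$ is minimal and orthogonal to $\calC$. Fix a non-zero $\alpha\in V$, put $\beta=\nabla\alpha$, and take $\omega=x^*(\alpha\wedge\beta)$. This form is $\Gamma$-invariant. By Proposition \ref{prop: tensor} and Lemma \ref{lem: stable}, it spans the largest stable subspace of $H^0(X,\Omega_X^2(P))$. So we can compute $\omega$, up to a scalar, without knowing $A$ or $L'$.

Compactify the $G_a$-torsor $G\to A$ to a ruled surface $S$ by adding a section $B$, and let $\Phi$ be a fiber. We need three properties.
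\begin{itemize}
\item $B^2=0$, since its normal bundle is trivial. In particular $B$ is nef.
\item $G$ contains no complete curve. Averaging such a curve over the fibers would give a section of $G\to A$, but this torsor is non-trivial.
\item $H^2_{\dR}(G)=H^2_{\dR}(A)$ is a line, spanned both by the class of $\alpha\wedge\beta$ and by the restriction of the class of $\Phi$.
\end{itemize}

Let $v$ be a divisorial valuation of $L$, extended to $L'$. Define $s(v)\geq0$ to be the valuation of a local equation of $B$, evaluated at $x\in S(\calO_v)$. The key point is that this number can be read off the differential equation.

\begin{lemma}\label{lem: boundary}
We have $s(v)=\frac12\max\bigl(0,\,e(v)-v(\omega)\bigr)$. In particular, $s(v)$ does not depend on the extension of $v$ to $L'$.
\end{lemma}

\begin{proof}
Put $s=s(v)$, and let $\epsilon\in V^\perp$ satisfy $\langle\beta,\epsilon\rangle=1$. Using a local section of $G\to A$, write $x=x_0+y\epsilon$ with $x_0\in G(\calO_v)$, where $y=0$ if $s=0$, and $v(y)=-s$ otherwise.

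Let $\ell_0$ be the logarithmic derivative on $G(L')$ formed with $\delta_0$ in place of $\delta$. Then $(x^*\eta)(\xi)=\langle\eta,\ell x-\ell_0x\rangle$ for $\eta\in H$. The coordinates of $\ell x$ lie in $K$, and those of $\ell_0x_0$ lie in $\calO_v$. By \eqref{eq: vector},
\[\langle\alpha,\ell_0(y\epsilon)\rangle=-y,\qquad
\langle\beta,\ell_0(y\epsilon)\rangle=\delta_0y-\langle\nabla\beta,\epsilon\rangle y .\]
Writing $\alpha,\beta$ for their pullbacks by $x$, we obtain
\[v(\alpha(\xi)-y)\geq0,\quad v(\beta(\xi))\geq-s,\quad v(\alpha)\geq0,\quad v(\beta-dy)\geq0 .\]
Hence $v(\omega)\geq-s$, and the contraction $\iota_\xi\omega=\alpha(\xi)\beta-\beta(\xi)\alpha$ differs from $y\,dy$ by a form of valuation at least $-s$. So $v(\iota_\xi\omega)=-2s$ if $s>0$, and $v(\iota_\xi\omega)\geq0$ if $s=0$.

In dimension two, $v(\iota_\xi\omega)=v(\xi)+v(\omega)$. Therefore
\[e(v)-v(\omega)=\max\bigl(-v(\omega),-v(\iota_\xi\omega)\bigr).\]
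This equals $2s$ if $s>0$, and is at most $0$ if $s=0$.
\end{proof}

For a surface $Y$ obtained from $X$ by blowing up points, put
\[\Theta_Y=\sum_{E\subset Y}s(E)E .\]
By Lemma \ref{lem: boundary}, this divisor is supported on the poles of $\delta$ and $\omega$, has coefficients in $\frac12\Z$, and is computable. For a point $z\in Y$, let
\[\mu(z)=\operatorname{mult}_z\Theta_Y-s(\ord_z)\in\tfrac12\Z .\]
We also choose a smooth projective model $Y'$ of $L'$ with morphisms $\pi:Y'\to Y$ and $f:Y'\to S$, the latter induced by $x$.

\begin{lemma}\label{lem: model}
\leavevmode
\begin{enumerate}
\item $\Theta_Y$ is nef, and blowing up $z$ decreases $\Theta_Y^2$ by $\mu(z)^2$.
\item $\Theta_Y^2=0$ if and only if $\pi^*\Theta_Y=f^*B$.
\item If $\Theta_Y^2>0$, the set of points with $\mu(z)\neq0$ is non-empty and has at most $4\Theta_Y^2$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
By the definition of $s$, the divisor $\Delta=\pi^*\Theta_Y-f^*B$ is $\pi$-exceptional. So $|\Gamma|\Theta_Y=\pi_*f^*B$, which is nef. On the blow-up of $z$, the new divisor is the pullback of $\Theta_Y$ minus $\mu(z)E_z$, where $E_z$ is the exceptional curve. This proves (1).

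We have $0=(f^*B)^2=|\Gamma|\Theta_Y^2+\Delta^2$. The intersection form is negative definite on $\pi$-exceptional divisors, which gives (2).

The upper bound in (3) follows from (1). Suppose that $\mu$ vanishes identically, and let $Y_1\to Y$ be any sequence of blow-ups. If $z\in Y$ is blown up, the nef divisor $\Theta_{Y_1}$ has degree $\mu(z)=0$ on the total transform of $E_z$, hence on every curve over $z$. So $\Theta_{Y_1}$ is the pullback of $\Theta_Y$. Every divisorial valuation appears on some $Y_1$, so $s(v)=v(\Theta_Y)$ for all $v$. Thus $\Delta=0$ and $\Theta_Y^2=0$.
\end{proof}

After at most $4\Theta_X^2$ blow-ups, we therefore reach a model $Y$ with $\Theta_Y^2=0$. Blowing up further, we arrange that the support $D$ of $\Theta_Y$ has simple normal crossings. Put $U=Y\setminus D$. By Lemma \ref{lem: model}(2), $\pi^{-1}(U)=f^{-1}(G)$. So $\pi^*\omega$ is regular on $\pi^{-1}(U)$, and $\omega$ is regular on $U$. Define
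\[\Pi=\{c\in H^2_{\dR}(Y):c|_U\in K\cdot[\omega]\}.\]

\begin{lemma}\label{lem: hodge}
The cup product is non-degenerate on $\Pi$. Let $\mathfrak h$ and $\mathfrak k$ be the projections to $\Pi^\perp$ of a hyperplane class and of the canonical class of $Y$. Then $h=-\mathfrak h^2$ and $k=-\mathfrak k^2$ are non-negative rational numbers. Every prime divisor $E\not\subset D$ of $Y$ at which $L'/L$ ramifies satisfies
\[E^2<0\qquad\text{and}\qquad\deg E\leq\sqrt h\,(\sqrt k+2).\]
\end{lemma}

\begin{proof}
The divisor $N=\pi_*f^*\Phi$ is nef, and $N\cdot\Theta_Y=f^*\Phi\cdot f^*B>0$. On $\pi^{-1}(U)$, the class of $\pi^*\omega$ is a non-zero multiple of that of $f^*\Phi$. Pushing forward, $[\omega]$ is a non-zero multiple of $[N]|_U$. The kernel of $H^2_{\dR}(Y)\to H^2_{\dR}(U)$ is spanned by the components of $D$.

It follows that $\Pi=\Pi_\Q\otimes K$, where $\Pi_\Q\subset\NS(Y)_\Q$ is spanned by $N$ and the components of $D$. This subspace contains $N+\Theta_Y$, whose square is positive. By the Hodge index theorem, it is non-degenerate, and its orthogonal complement in $\NS(Y)_\Q$ is negative definite. This proves the assertions on $\Pi$, $h$ and $k$.

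Now let $E$ be as in the statement, and let $\gamma$ be the non-trivial element of $\Gamma$. It acts by $-1$ on $\varphi(H)$, so the point $c=\gamma(x)+x$ pulls every invariant form back to zero. Hence $c\in G(K)$. Let $E'\subset Y'$ be the curve dominating $E$. Since $s(E)=0$, the point $x$ has a reduction $\bar x$ in $G$ along $E'$. As $\gamma$ acts trivially on the residue field, $2\bar x=c$. So $f(E')$ is a point of $G$, and the complete curve $E$ is contained in $U$.

Since $G$ has no complete curves, $f$ contracts all of $\pi^{-1}(E)$. Thus $N\cdot E=0$, and $E$ is orthogonal to $\Pi_\Q$. In particular $E^2=-r^2$ for some $r>0$. Adjunction and the Cauchy--Schwarz inequality give
\[-2\leq E^2+\mathfrak k\cdot E\leq-r^2+r\sqrt k,\]
so $r\leq\sqrt k+2$. Finally, $\deg E=\mathfrak h\cdot E\leq r\sqrt h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo: C}]
Let $p$ now be any type of order two. We carry out the steps below. Each requirement has been shown to hold when $p$ is non-orthogonal to a Manin kernel as in the theorem, so if one fails we answer no.

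\emph{Step 1.} Compute the largest stable subspace of $H^0(X,\Omega^2_X(P))$. Require it to be a line $K\omega$. Define $s$, and hence $\Theta_Y$ and $\mu$, by the formula of Lemma \ref{lem: boundary}.

\emph{Step 2.} Start with $Y=X$. Require $\Theta_Y^2\geq0$. If $\Theta_Y^2>0$, consider the set $Q$ of points $z\in Y(\calU)$ with $\mu(z)\neq0$, where $\mu(z)$ is computed after extending the base field to contain $z$.

This set is effectively $K$-definable. Indeed, let $t_1,t_2$ be \'etale coordinates near $z$, and write $\omega=g\,dt_1\wedge dt_2$. For $v=\ord_z$ we have $v(\omega)=\ord_z(g)+2$ and
\[e(v)=\max_{i=1,2}\ \max\bigl(0,\ 1-\ord_z(\delta t_i-\delta(t_i(z)))\bigr).\]
The orders that occur are constructible functions of $z$ and of the $\delta(t_i(z))$.

Lemma \ref{lem: model} applies over every algebraically closed differential extension of $K$. So we may require $Q$ to be non-empty with at most $4\Theta_Y^2$ elements, which is decided by quantifier elimination. Its points are then $K$-rational. Find one, blow it up, and repeat. Each round lowers $\Theta_Y^2$ by at least $1/4$, so this step ends. When $\Theta_Y^2=0$, blow up until the total transform of its support has simple normal crossings, and require that the new $\Theta_Y$ be the pullback of the old one.

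\emph{Step 3.} Compute $\Pi$. For every $l\geq0$, the complex of coherent sheaves $\Omega^\bullet_Y(\log D)(lD)$ has hypercohomology $H^\bullet_{\dR}(U)$ \cite{Deligne}, and $\omega$ is a cocycle in it for $l$ large. So $\Pi$, the classes of divisors and the cup product are obtained from \v Cech cohomology; see also \cite{Walther}. Require $\Pi$ to be non-degenerate, and $h,k$ to be non-negative rational numbers.

\emph{Step 4.} An irreducible curve with negative square is an isolated point of the Chow variety of $Y$. Compute all isolated points in degrees at most $\sqrt h(\sqrt k+2)$. Let $Z$ be a divisor on $X$ containing the images of these curves and of $D$. Apply Proposition \ref{prop: list}, and answer yes exactly when the list is non-empty.

A positive answer is correct by Proposition \ref{prop: list}(1), and the members of the list are elliptic curves because $n=2$. Conversely, if the correct answer is yes, then $Z$ contains the branch divisor by Lemma \ref{lem: hodge}, so the list is non-empty by Proposition \ref{prop: list}(2).
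\end{proof}

\section{The trichotomy}\label{sec: tri}

\subsection{Equations of order one}

A type of order one is minimal, and is either trivial or non-orthogonal to $\calC$. The observation that first integrals are the only real difficulty in telling these apart goes back to Painlev\'e \cite{Painleve}. We give a proof with the tools above, starting from the classical normal forms.

\begin{fact}[see \cite{JM,KRS}]\label{fact: order-one}
Suppose that $p$ has order one, is non-orthogonal to $\calC$, and has no first integral. Then there is $y\in L\setminus K$ satisfying either a Riccati equation over $K$, or an equation $(\delta y)^2=c(4y^3-g_2y-g_3)$, where $c\in K^*$ and the cubic is separable with constant coefficients.
\end{fact}

\begin{proposition}\label{prop: order-one}
For types $p\in S(K)$ of order one with no first integral, non-orthogonality to $\calC$ is decidable.
\end{proposition}

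\begin{proof}
Let $P_1$ be the divisor on the curve $X$ whose multiplicity at a point with uniformizer $u$ is $\max(0,-v(\delta u))$. Let $W$ be the largest stable subspace of $H^0(X,T_X(P_1))$. Consider three conditions:
\begin{enumerate}
\item $\dim W\geq2$,
\item $\dim W=1$, and the $1$-form dual to a generator is a $K$-multiple of $dg/g$ for some $g\in L^*$,
\item some simple abelian variety over $K$ that descends to the constants has a flat $L$-point which is not $K$-rational.
\end{enumerate}

All three are decidable. For (3), use the computation in Proposition \ref{prop: list} with $X'=X$, keeping the factors that are not traceless. For (2), we use Risch's test \cite{Risch}. The form must have simple poles with commensurable residues, and these determine the divisor of $g$ up to a rational multiple. Reduction at two places of good reduction with different residue characteristics bounds the possible torsion order of this divisor class. If the class is torsion, we compute a corresponding $g$ and compare the two forms.

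Each condition implies non-orthogonality. For (1) this is Lemma \ref{lem: stable}. In case (2), the exact form $\LD(dg/g)=d(\delta g/g)$ is a $K$-multiple of $dg/g$, so it is zero and $\delta g/g\in K$. For (3), use Lemma \ref{lem: flat}(3) and the equality $A^\sharp=A(\calC)$ for $A$ over the constants.

Conversely, suppose that $p$ is non-orthogonal to $\calC$. By Fact \ref{fact: order-one}, $L$ contains a differential subfield $K(C)$, where $C$ is a smooth projective curve of genus at most one on which $\delta$ has no poles. Call a point of $C(K)$ invariant if $\delta$ preserves its maximal ideal. There are none in the elliptic case. There are at most two in the Riccati case, since a cross-ratio with three of them would be a first integral. So the regular vector fields on $C$ that vanish at the invariant points form a non-zero stable space $\mathfrak g$.

Consider a point of $X$ with ramification index $k$ over $C$. If its image is invariant, the elements of $\mathfrak g$ lift to vector fields regular there. If not, their lifts have poles of order at most $k-1$, which is the multiplicity of $P_1$. Hence $\mathfrak g\subset W$. If (1) fails, then $W=\mathfrak g$ is a line. Either $C$ is rational with two invariant points, which gives (2), or $C$ is elliptic and the map $X\to C$ gives (3).
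\end{proof}

\subsection{Equations of arbitrary order}

\begin{proof}[Proof of Theorem \ref{theo: A}]
(1) By Fact \ref{fact: tri}, a type of order $n\geq2$ is minimal and non-trivial exactly when it is non-orthogonal to $A^\sharp$ for some simple traceless $A$ with $\dim M(A)=n$. For the direction from right to left, note that over an independent extension of $K$, a generic point of $A^\sharp$ is algebraic over $a$. The two are then interalgebraic, because their orders agree.

If $n=2$, apply Theorem \ref{theo: C}. If $n\geq3$, such an $A$ has dimension at least two, and we apply Theorem \ref{theo: B}. If it reports non-orthogonality to the constants, then $p$ is not minimal. Otherwise, we compute $\dim M(A)$ for each member of the list and check whether one of these equals $n$.

(2) By (1), only order one remains. The curve $X$ and its derivation are defined over a finite extension of $\Q^{\alg}(t)$. So $\delta$ defines a foliation on a smooth projective surface over $\Q^{\alg}$, whose function field has $L$ as an algebraic extension. The constants of an algebraic extension are algebraic over the constants of the smaller field. Hence $p$ has a first integral exactly when the foliation has a rational first integral, over $\Q^{\alg}$ or equivalently over $\mathbb C$.

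By \cite[Theorem 1.3]{HLZ}, the existence of a rational first integral is decidable for foliations on smooth connected projective surfaces over $\Q^{\alg}$. If there is one, $p$ is non-orthogonal to $\calC$. If there is none, apply Proposition \ref{prop: order-one}.
\end{proof}

\end{document}
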